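\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\Capac}{\mathrm{Cap}}

\title{Nucleation and anomalous time-scales\\ in the reversible inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

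\begin{abstract}
We study the inclusion process with $N$ particles on a finite graph. The diffusion parameter $d_N$ vanishes subexponentially, and the underlying walk is reversible for a measure $m$ that takes distinct values. In this generic case there is a single ground state, so the three known time-scales, which describe tunneling between ground states, do not occur. We determine the metastable behavior that takes their place. A condensate on a site where $m$ is larger than at all other sites within distance two, but not maximal, decays by nucleating a droplet of order $\log(1/d_N)$ particles. Its lifetime is asymptotically exponential, with mean $d_N^{-2-\alpha}(\log(1/d_N))^{\alpha}$ times an oscillating factor. The exponent $\alpha\in(0,1)$ solves an explicit bottleneck problem for $m$. We identify the oscillating factor and prove that it is never constant. The inverse lifetimes give the sharp asymptotics of all nonzero eigenvalues of the generator that are $o(d_N^2)$, and we also find the order of the mixing time. The number of time-scales is unbounded and every power of $1/d_N$ in $(2,3)$ occurs, already on linear chains.
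\end{abstract}

\section{Introduction}

The inclusion process is a conservative system of particles that attract each other. It first appeared as the dual of a model of heat conduction \cite{GKR}, and it is now a standard model for condensation and metastability. There are $N$ particles on a finite set $S$, of which $\eta_y$ sit at $y$. Given the rates $r$ of an irreducible random walk and a parameter $d_N>0$, a particle at $y$ reaches $z$ in one of two ways:
\begin{enumerate}
\item[i)] it jumps on its own, at rate $d_N r(y,z)$;
\item[ii)] it is pulled by the particles at $z$, at rate $\eta_z r(y,z)$.
\end{enumerate}
Suppose that the walk is reversible for a measure $m$. When $d_N$ is small, the stationary measure is carried by the {\em ground states}, in which all particles sit on one site of the set $S_\star$ where $m$ is maximal \cite{GRV11,BDG}.

The motion of this condensate was first studied for symmetric walks in \cite{GRV13}. Bianchi, Dommers and Giardin\`a \cite{BDG} treated general reversible walks on the time-scale $1/d_N$. On linear chains they found two longer scales, $N/d_N^2$ and $N^2/d_N^3$, and they conjectured that there are no others. Kim \cite{Kim2,Kim3} proved this conjecture for arbitrary graphs. The theory has been extended to classes of non-reversible walks \cite{KS}, to infinite graphs \cite{KLee} and to growing tori \cite{KLan}.

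The three time-scales describe tunneling within $S_\star$, and so they require $m$ to have several global maxima. For a generic reversible walk $S_\star$ is a single site. The slow dynamics then consists of metastability in the proper sense: a condensate on a {\em local} maximum of $m$ has exponentially small stationary probability, and yet it survives for a long time. To our knowledge, the lifetimes of such condensates, and hence the relaxation and mixing times of a generic reversible inclusion process, have not been determined.

In this paper we solve this problem on every finite graph, and the following scenario emerges. Call a site $x\notin S_\star$ a {\em trap} if $m_x$ exceeds the value of $m$ at all other sites within distance two. A condensate on a trap decays when a droplet of about $\log(1/d_N)$ particles, up to a constant factor, crosses a bottleneck $b$ in one piece and settles on a site $v$ with $m_v>m_x$. This takes a time of order
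\begin{equation}\label{eq-intro}
\frac1{d_N^2}\left(\frac{\log(1/d_N)}{d_N}\right)^{\alpha},
\qquad \alpha=\frac{\log m_x-\log m_b}{\log m_v-\log m_b},
\end{equation}
where the pair $(b,v)$ is chosen to minimize $\alpha$. Thus the power of $d_N$ varies continuously with the rates, and different traps in general have different time-scales.

We prove the exponential law for the lifetime and the sharp asymptotics of its mean. The prefactor has no limit: it is a nonconstant function of the logarithm of the small parameter, and it is periodic when the optimal pair is unique. We show that traps account for the whole spectrum of the generator below order $d_N^2$. Finally, in the presence of a trap, the mixing time has the order of the longest lifetime plus $N/d_N^2$.

The proofs use potential theory, as developed for metastability in \cite{BEGK,BdH}. The new ingredients are a Hardy inequality that reduces the problem to single condensates, and an infinite electrical network that describes the critical droplets.

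Section \ref{sec-model} contains the model, the results and an outline of the proof. Section \ref{sec-sets} treats the metastable sets and Section \ref{sec-network} the network of critical droplets. The lifetimes are computed in Section \ref{sec-life}, and the spectrum and the mixing time in Section \ref{sec-spec}.

\section{Model and results}\label{sec-model}

\subsection{Reversible inclusion process}

Let $S$ be a finite set and let $r$, with $r(y,y)=0$, be the rates of an irreducible walk on $S$. We assume that
\[
c_{yz}:=m_y\,r(y,z)=m_z\,r(z,y)
\]
for some positive measure $m$. We write $y\sim z$ if $c_{yz}>0$. Paths and distances refer to this graph, and $\partial y$ is the set of neighbors of $y$.

Let $e_y$ be the configuration with one particle at $y$, and let $|\eta|=\sum_y\eta_y$. The inclusion process $\eta(t)$ on $E_N=\{\eta\in\N^S:|\eta|=N\}$ has generator
\begin{equation}
(L_Nf)(\eta)=\sum_{y,z\in S}\eta_y(d_N+\eta_z)\,r(y,z)\,[f(\eta-e_y+e_z)-f(\eta)].
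\end{equation}
It is reversible for the probability measure
\begin{equation}
\mu_N(\eta)=\frac{m^\eta\,w(\eta)}{Z_N},\qquad
m^\eta=\prod_y m_y^{\eta_y},\qquad w(\eta)=\prod_y w(\eta_y),\qquad
w(k)=\frac{\Gamma(k+d_N)}{k!\,\Gamma(d_N)} .
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{eq-assume}
m \text{ is injective},\qquad d_N\to0,\qquad \ell_N:=\log(1/d_N)=o(N).
\end{equation}
The first condition holds for an open dense set of reversible rates on any given graph. The last one is the subexponential decay assumed in \cite{BDG}. We do not need the condition $d_N\log N\to0$ used there.

We often write $d,\ell,\mu$ for $d_N,\ell_N,\mu_N$. Constants $c,C\in(0,\infty)$ do not depend on $N$, all estimates are meant for large $N$, and $a_N\asymp a_N'$ means $ca_N'\le a_N\le Ca_N'$.

\subsection{Traps and bottlenecks}

We say that $y$ is {\em higher} than $z$ if $m_y>m_z$, and we let $x_\star$ be the highest site. A {\em local maximum} is a site that is higher than its neighbors. A {\em trap} is a site $x\ne x_\star$ that is higher than all sites at distance one or two from it.

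Let $x$ be a trap and let $v$ be higher than $x$. Consider the paths that start at distance exactly two from $x$, stay at distance at least two from $x$, and end at $v$. Choose one whose lowest site is as high as possible. This lowest site is the {\em bottleneck} $b(x,v)$. It is lower than $x$, because the first site of the path is. With $b=b(x,v)$ we set
\begin{equation}\label{eq-alpha}
\alpha(x,v)=\frac{\log(m_x/m_b)}{\log(m_v/m_b)}\in(0,1),\qquad
\alpha_x=\min_{v:\,m_v>m_x}\alpha(x,v).
\end{equation}
A site $v$ that attains the minimum is called {\em optimal}. Its {\em critical size} is
\begin{equation}\label{eq-K}
K_N(x,v)=\left\lceil\frac{\log(\ell_N/d_N)}{\log(m_v/m_b)}\right\rceil .
\end{equation}

\subsection{Results}

For $x\neq x_\star$ let $\cE^{>x}=\{Ne_v:m_v>m_x\}$ be the set of higher condensates. For the process started at $Ne_x$, define
\[
\tau_x=\inf\{t\ge0:\eta(t)\in\cE^{>x}\},\qquad
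\sigma_x=\sup\{t<\tau_x:\eta(t)=Ne_x\}.
\]
We call $\sigma_x$ the {\em lifetime} of the condensate at $x$. The interval $[\sigma_x,\tau_x]$ is the transition to a higher condensate.

To every trap $x$ we associate a function $\Theta_x:\R\to(0,\infty)$, which depends only on $r$. It is given by the variational formulas \eqref{eq-Psi} and \eqref{eq-Theta} below. We put
\begin{equation}\label{eq-T}
T_N(x)=\frac1{d_N^2}\left(\frac{\ell_N}{d_N}\right)^{\alpha_x}\frac{1}{\Theta_x(\log(d_N/\ell_N))}.
\end{equation}

\begin{theorem}[Lifetime of a metastable condensate]\label{thm-life}
Let $x$ be a trap and start the process at $Ne_x$.
\begin{itemize}
\item[(i)] We have $\E\sigma_x=T_N(x)(1+o(1))$, and $\sigma_x/T_N(x)$ converges in law to an exponential variable of mean one. The expected time spent away from $Ne_x$ before $\sigma_x$ is $o(T_N(x))$.
\item[(ii)] The function $\Theta_x$ is a sum, over the optimal sites $v$, of positive real-analytic functions with period $\log(m_v/m_{b(x,v)})$. It is never constant.
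\item[(iii)] Let $\cC^R$ be the set of configurations with the following property: for some optimal $v$, all particles at distance at least two from $x$ sit on $b(x,v)$, and their number is within $R$ of $K_N(x,v)$. Then, for every integer $R\ge1$,
\[
\limsup_{N\to\infty}\PP\big(\eta(t)\notin\cC^R\text{ for all }t\in[\sigma_x,\tau_x]\big)\le Ce^{-cR}.
\]
\end{itemize}
\end{theorem}

By (ii), $\Theta_x$ is almost periodic and has no limit at $-\infty$. So for $d_N=N^{-a}$, say, the ratio of $\E\sigma_x$ to \eqref{eq-intro} stays between two positive constants but does not converge.

The next result shows that there are no other states that relax more slowly than $d_N^{-2}$. Let $0=\Lambda_0<\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $-L_N$, and let $t_{\rm rel}=1/\Lambda_1$.

\begin{theorem}[Small eigenvalues]\label{thm-spec}
Let $x_1,\dots,x_n$, with $n\ge0$, be the traps, ordered so that $T_N(x_1)\ge\dots\ge T_N(x_n)$. Then
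\[
\Lambda_j=\frac{1+o(1)}{T_N(x_j)}\quad(1\le j\le n),\qquad \Lambda_{n+1}\ge c\,d_N^2 .
\]
If $m$ has a local maximum other than $x_\star$, then
\[
t_{\rm rel}\asymp d_N^{-2}(\ell_N/d_N)^{\bar\alpha},
\]
where $\bar\alpha=\max_j\alpha_{x_j}$, and $\bar\alpha=0$ if there is no trap.
\end{theorem}

Once a droplet has formed, the rest of the condensate still has to be moved. Let $t_{\rm mix}$ be the first time at which the total variation distance to $\mu_N$ is at most $1/4$ for every initial configuration.

\begin{theorem}[Transition time and mixing time]\label{thm-mix}
Let $x$ be a trap. Then
\[
\E_{Ne_x}(\tau_x-\sigma_x)\le \frac{CN}{d_N^2},\qquad
\E_{Ne_x}\tau_x\asymp T_N(x)+\frac N{d_N^2}.
\]
Moreover, as soon as a trap exists,
\[
t_{\rm mix}\asymp\frac1{d_N^2}\left[N+\Big(\frac{\ell_N}{d_N}\Big)^{\bar\alpha}\right].
\]
\end{theorem}

Finally, there is no bound on the number of time-scales, even in one dimension.

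\begin{corollary}[Arbitrarily many time-scales]\label{cor-many}
Let $\alpha_1,\dots,\alpha_n\in(0,1)$. There is a reversible nearest-neighbor walk on $\{0,\dots,3n\}$ whose inclusion process has exactly $n$ traps, with mean lifetimes $\asymp d_N^{-2-\alpha_i}\ell_N^{\alpha_i}$, $1\le i\le n$.
\end{corollary}

\subsection{Discussion}

\paragraph{Tunneling between ground states.}
Our results do not contradict \cite{BDG,Kim2,Kim3}, where the process starts on $S_\star$. They show that the bound of three time-scales is a property of the ground states and not of the process. All the new scales lie strictly between $d_N^{-2}$ and $d_N^{-3}$. They do not involve $N$, and they can be shorter or longer than the second scale $N/d_N^2$ of \cite{BDG}.

\paragraph{Spectral gap.}
For symmetric walks, where $m$ is constant, the spectral gap was studied by Kim and Sau \cite{KSau1,KSau2}, who compared it with the gaps of one and two particles. In the presence of a trap the gap is set by droplets whose size diverges as $d_N\to0$.

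\paragraph{Nucleation and transport.}
Take $d_N=N^{-a}$. If $a\alpha_x\ge1$, then $\tau_x/T_N(x)$ is asymptotically exponential, and the condensate is seen to jump. If $a\alpha_x<1$, the droplet forms early and $\E\tau_x$ is dominated by the slow leakage of the condensate. Accordingly $t_{\rm mix}\asymp t_{\rm rel}$ for $a\bar\alpha\ge1$, while $t_{\rm mix}\gg t_{\rm rel}$ for $a\bar\alpha<1$.

\paragraph{Comparison with spin systems.}
The number $\ell_N$ acts as an inverse temperature, and $\cC^R$ is a gate for the transition in the sense of \cite{MNOS}. For the Ising model at low temperature and fixed field, the critical droplet has a fixed size and the prefactor is a constant \cite{BdH}. Here the critical size grows linearly in $\ell_N$, and its rounding to an integer causes the oscillation. See \cite{CG} for similar oscillations in hierarchical models.

\paragraph{Open problems.}
We do not treat ties in $m$, for which tunneling and nucleation interact. We also do not determine on which of the higher sites the condensate is first complete again, or whether there is a cutoff when $t_{\rm mix}\gg t_{\rm rel}$.

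\subsection{Outline of the proof}\label{sec-outline}

We view $E_N$ as an electrical network. An edge is specified by a pair $y\sim z$ and a {\em background} $\xi\in E_{N-1}$, and it joins $\xi+e_y$ to $\xi+e_z$. The Dirichlet form is
\begin{equation}\label{eq-D}
D_N(f)=\frac1{Z_N}\sum_{\{y,z\}}\sum_{\xi\in E_{N-1}}c_{yz}\,m^\xi w(\xi)(\xi_y+d)(\xi_z+d)\,[f(\xi+e_y)-f(\xi+e_z)]^2 .
\end{equation}
The coefficient of the square is the conductance of the edge, and its inverse is the resistance. By the Cauchy--Schwarz inequality, the squared increment of $f$ along a self-avoiding path is at most the total resistance of the path times the energy of $f$ on it.

For $x\ne x_\star$ let $h_x(\eta)$ be the probability of reaching $Ne_x$ before $\cE^{>x}$, starting from $\eta$. It minimizes $D_N$ among the functions equal to $1$ at $Ne_x$ and to $0$ on $\cE^{>x}$. We put
\[
\Capac_x=D_N(h_x),\qquad \lambda_N(x)=\Capac_x/\mu(Ne_x).
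\]
We recall from \cite[Chapter 7]{BdH} that, starting from $Ne_x$, the expected time spent at $\eta$ before $\tau_x$ is
\begin{equation}\label{eq-Green}
\mu(\eta)h_x(\eta)/\Capac_x .
\end{equation}
The time spent at $Ne_x$ itself is exponential with rate $\lambda_N(x)$. Our main task is to prove that $\lambda_N(x)T_N(x)\to1$ for a trap $x$.

We use the following elementary facts, valid for $d\le1$. With $W(k)=\prod_{i=1}^k(1+d/i)$,
\begin{equation}\label{eq-w1}
(k+d)w(k)=(k+1)w(k+1)=d\,W(k),\qquad 1\le W(k)\le k+1,
\end{equation}
and $W(k)=1+o(1)$ uniformly for $k\le C\ell$. The function $w$ is nonincreasing, $w(0)=1$, and for $k\ge1$
\begin{equation}\label{eq-w2}
\frac dk\le w(k)\le d,\qquad w(k+j)\ge\frac{k}{k+j}\,w(k).
\end{equation}
When a site $x$ is fixed, we rescale $m$ so that $m_x=1$ and we work with $\cD=D_N/\mu(Ne_x)$. The conductance of an edge for $\cD$ is then $c_{yz}$ times a product over sites:
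\begin{itemize}
\item an endpoint $u\in\{y,z\}$ other than $x$ gives $d\,W(\xi_u)m_u^{\xi_u}$;
\item any other site $u\ne x$ gives $w(\xi_u)m_u^{\xi_u}$;
\item the site $x$ gives $w(\xi_x)/w(N)\ge1$ if it is not an endpoint, and at least $\max(\xi_x,1)$ if it is.
\end{itemize}

These rules explain \eqref{eq-intro}. A droplet of $k$ particles can be assembled at distance two from $x$ and carried in one piece to $v$, with conductance about $d^2m_b^k$. To add a particle to it at $v$, one more site has to be occupied, and the conductance is about $d^2\cdot(d/k)m_v^k$. The first quantity decreases in $k$ and the second one increases. They meet at the critical size \eqref{eq-K}.

The series computation for moving a pile across an edge, and the summation over the occupation of a neighbor of the condensate, come from \cite{BDG}. An infinite auxiliary network, of a different kind, appears in \cite{Kim3}. The link between capacities and small eigenvalues goes back to \cite{BEGK}. We give a direct proof of it, based on a Hardy inequality in the spirit of \cite{Miclo}.

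\section{Metastable sets}\label{sec-sets}

The {\em top site} of a configuration is its highest occupied site. The {\em valley} $\cV_y$ is the set of $\eta\in E_N$ with top site $y$. The valleys form a partition of $E_N$.

\begin{lemma}\label{lem-mass}
We have $\mu(\cV_y)=(1+O(d))\,\mu(Ne_y)$ and $\mu(Ne_y)/\mu(Ne_z)=(m_y/m_z)^N$. In particular $\mu(Ne_{x_\star})\to1$. Moreover $\min_\eta\mu(\eta)\ge e^{-CN}$.
\end{lemma}

\begin{proof}
An element of $\cV_y$ is given by a configuration $\zeta$ on the sites lower than $y$, with $|\zeta|<N$. By \eqref{eq-w2}, its weight relative to $Ne_y$ is at most $(1+|\zeta|)\prod_u w(\zeta_u)(m_u/m_y)^{\zeta_u}$. The sum over $\zeta\ne0$ is $O(d)$. The ratio formula is immediate. The last bound follows from $d/N\le w(k)\le1$ and $\ell=o(N)$.
\end{proof}

The next inequality says that every valley relaxes to its condensate in a time of order at most $d^{-2}$.

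\begin{proposition}\label{prop-Hardy}
For every $y\in S$ and every $f:E_N\to\R$,
\[
\sum_{\eta\in\cV_y}\mu(\eta)[f(\eta)-f(Ne_y)]^2\le Cd^{-2}D_N(f).
\]
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\cV_y,\mu)$. For $\eta\in\cV_y\setminus\{Ne_y\}$ let $u$ be the lowest occupied site, and put $\xi=\eta-e_u$ and $\mathsf T\eta=\xi+e_y$. Let $\mathsf T$ fix $Ne_y$, and put $\nabla f=f-f\circ\mathsf T$.

A shortest path from $u$ to $y$ gives a path from $\eta$ to $\mathsf T\eta$ of at most $|S|$ edges, all with background $\xi$. By \eqref{eq-D}, each of them has conductance at least $cd^2\mu(\eta)$. Each background arises from at most $|S|$ configurations $\eta$. Hence $\|\nabla f\|^2\le Cd^{-2}D_N(f)$.

Let $\rho>1$ be the smallest ratio larger than one between two values of $m$. Suppose that $\mathsf T^j\eta=\eta'\neq Ne_y$. Then $j$ particles have moved to $y$, which was already occupied. Since $w$ is nonincreasing, \eqref{eq-w2} gives $\mu(\eta)\le(1+j)\rho^{-j}\mu(\eta')$. For given $\eta'$ there are at most $(1+j)^{|S|}$ such $\eta$. Therefore
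\[
\|(\nabla f)\circ\mathsf T^j\|^2\le(1+j)^{|S|+1}\rho^{-j}\|\nabla f\|^2 .
\]
Since $f-f(Ne_y)=\sum_{j\ge0}(\nabla f)\circ\mathsf T^j$ on $\cV_y$, the triangle inequality completes the proof.
\end{proof}

We apply this to $h_x$ on $\cV_x$ and on the higher valleys. On the lower valleys we use Lemma \ref{lem-mass} and $0\le h_x\le1$. This gives, for $x\neq x_\star$,
\begin{equation}\label{eq-hnorm}
\|h_x-\1_{\cV_x}\|^2_{L^2(\mu)}\le\big(Cd^{-2}\lambda_N(x)+e^{-cN}\big)\,\mu(Ne_x).
\end{equation}

\begin{lemma}\label{lem-nontrap}
If $x\ne x_\star$ is not a trap, then $\lambda_N(x)\ge cd^2$.
\end{lemma}

\begin{proof}
Let $m_x=1$, and let $z$ be a higher site at distance one or two from $x$. Move the particles from $x$ to $z$ one at a time along a shortest path. When $k$ of them have arrived, the edges used by the next one have conductance at least $cd^2m_z^k/(k+1)$ for $\cD$. Since $m_z>1$, the total resistance is at most $Cd^{-2}$.
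\end{proof}

\section{The network of critical droplets}\label{sec-network}

Fix a trap $x$, let $m_x=1$, and write $\alpha=\alpha_x$. Let $B$ be the set of sites at distance at least two from $x$, and $B_2$ the set of those at distance exactly two. We represent $\{x\}\cup\partial x$ by a new vertex $o$, and we put
\begin{equation}\label{eq-co}
c_{oz}=c_{zo}=\sum_{y\sim x}\frac{c_{yz}}{1-m_y},\qquad z\in B.
\end{equation}
Thus $c_{oz}>0$ exactly when $z\in B_2$.

\subsection{The variational problem}

Fix an optimal site $v$, and put $b=b(x,v)$ and $q=m_v/m_b$. Note that $q^\alpha=1/m_b$.

Let $U$ be the set of sites joined to $B_2$ by a path in $\{y\in B:m_y\ge m_b\}$. It contains $b$ and $v$. The site $v$ is the highest site of $U$, since a higher one would have a smaller exponent. In particular the neighbors of $v$, which all lie in $B$, are lower than $v$.

Consider the connected components of $U\setminus\{b\}$. Let $U_0$ be the union of those that meet $B_2$, and let $U_1$ be the one that contains $v$. By the definition of $b$, these two sets are disjoint. Put
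\[
a_0=\sum_{y\in U_0}[r(b,y)-r(y,b)],\qquad a_1=\sum_{y\in U_1}[r(b,y)-r(y,b)].
\]
All terms are nonnegative. A self-avoiding path in $U$ from $B_2$ to $v$ shows that $a_1>0$ and $a_0+c_{ob}>0$. For sequences $\psi,\phi$ indexed by $\Z$, define the {\em crossing form}
\begin{equation}\label{eq-A}
\cA(\psi,\phi)=\sum_{i\in\Z}m_b^i\Big[a_0(1-\psi_i)^2+a_1(\psi_i-\phi_i)^2+c_{ob}(\psi_{i+1}-\psi_i)^2\Big].
\end{equation}
The numbers $\psi_i$ and $\phi_i$ will be the potentials of a droplet at $b$ and at $v$, whose size exceeds the critical size by $i$.

A droplet at $v$ grows and shrinks by means of a second, small pile that travels in $B'=B\setminus(\{v\}\cup\partial v)$. We represent $\{v\}\cup\partial v$ by a vertex $o'$. On $B'\cup\{o,o'\}$ we define symmetric conductances by
\[
c'_{yz}=c_{yz},\qquad c'_{o'z}=\sum_{u\sim v}\frac{c_{uz}}{1-m_u/m_v},\qquad y,z\in B'\cup\{o\}.
\]
A state is a pair $(n,\zeta')\in\Z\times\N^{B'}$. Here $n$ is the number of particles in $B$ minus the critical size, and $\zeta'$ is the configuration in $B'$. Put $\epsilon_o=(0,0)$, $\epsilon_{o'}=(1,0)$, and $\epsilon_z=(1,e_z)$ for $z\in B'$. The {\em growth form} is
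\begin{equation}\label{eq-G}
\cG(F)=\sum_{\{y,z\}}\ \sum_{(n,\xi)}c'_{yz}\,m_v^{\,n-|\xi|}\,m^\xi\,\big[F((n,\xi)+\epsilon_y)-F((n,\xi)+\epsilon_z)\big]^2 ,
\end{equation}
where the inner sum runs over $n\in\Z$ and over the $\xi\in\N^{B'}$ with support in $\{y,z\}\cap B'$.

A {\em profile} is a pair $(\psi,F)$, and we always write $\phi_n=F(n,0)$. It is {\em admissible} if $\psi_i=\1\{i<0\}$ and $F(n,\zeta')=\1\{n<0,\ \zeta'=0\}$ with finitely many exceptions. For $\theta>0$ let
\begin{equation}\label{eq-Psi}
\Psi_v(\theta)=\inf\big\{\cA(\psi,\phi)+\theta\,\cG(F):(\psi,F)\text{ admissible}\big\}.
\end{equation}
The infimum does not change if we restrict it to profiles with values in $[0,1]$. With $q_v=m_v/m_{b(x,v)}$, the prefactor in \eqref{eq-T} is
\begin{equation}\label{eq-Theta}
\Theta_x(t)=e^{-\alpha t}\sum_{v\text{ optimal}}\Psi_v(e^t\log q_v).
\end{equation}

\begin{remark}
The smallest example is the chain $1\sim2\sim3\sim4$ with $m_2,m_3<m_1=1<m_4$. Here $x=1$, $b=3$, $v=4$ and $B'=\emptyset$. With $\gamma=c_{23}/(1-m_2)$, the quantity to be minimized is
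\[
\sum_{i\in\Z}\Big\{m_3^i\big[\gamma(\psi_{i+1}-\psi_i)^2+a_1(\psi_i-\phi_i)^2\big]+\frac{\theta\gamma\,m_4^i}{1-m_3/m_4}(\phi_{i+1}-\phi_i)^2\Big\}.
\]
\end{remark}

\subsection{Properties of the variational problem}

\begin{proposition}\label{prop-Psi}
The function $\Psi_v$ is positive, nondecreasing and concave, and $\Psi_v(q\theta)=q^\alpha\Psi_v(\theta)$. It extends to a meromorphic function on $\mathbb C\setminus\{0\}$ that has no poles in $(0,\infty)$.
\end{proposition}

\begin{proof}
Monotonicity and concavity are clear. Shifting the integer argument of a profile by one divides $\cA$ by $m_b$ and $\cG$ by $m_v$. Hence $\Psi_v(q\theta)=\Psi_v(\theta)/m_b$, which is the scaling relation.

For $t>0$ write $\|u\|_t^2=\sum_{i\in\Z}t^iu_i^2$. The shift multiplies this norm by $t^{-1/2}$. So for $t\ne1$ and $\|u\|_t<\infty$,
\begin{equation}\label{eq-shift}
\|u_{\cdot+1}-u\|_t\ge|t^{-1/2}-1|\,\|u\|_t .
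\end{equation}
Let $\cA^*(1-\phi)$ be the infimum of $\cA(\psi,\phi)$ over the $\psi$ with $\|1-\psi\|_{m_b}<\infty$. Let $\cG^*(\phi)$ be the infimum of $\cG(F)$ over the $F$ with $F(\cdot,0)=\phi$ that have finite support in $\{\zeta'\ne0\}$. Both are quadratic forms, and
\begin{equation}\label{eq-equiv}
c\|u\|^2_{m_b}\le\cA^*(u)\le C\|u\|_{m_b}^2,\qquad c\|u\|^2_{m_v}\le\cG^*(u)\le C\|u\|_{m_v}^2
\end{equation}
whenever the norm in question is finite. The upper bounds follow by taking $\psi=1$, and $F=0$ on $\{\zeta'\ne0\}$. The lower bound for $\cA^*$ follows from $a_1>0$, $a_0+c_{ob}>0$ and \eqref{eq-shift}. For $\cG^*$, keep only the terms with $\xi=0$ along a path from $o$ to $o'$. This gives $\cG(F)\ge c\|\phi_{\cdot+1}-\phi\|^2_{m_v}$, and \eqref{eq-shift} applies.

Let $\cH$ be the Hilbert space with squared norm $\|u\|^2_{m_b}+\|u\|_{m_v}^2$, and let $\bar\phi_i=\1\{i<0\}$. By density of the finitely supported sequences,
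\[
\Psi_v(\theta)=\inf_{u\in\cH}\big\{\cA^*(1-\bar\phi-u)+\theta\,\cG^*(\bar\phi+u)\big\}.
\]
This is positive by \eqref{eq-equiv}. Let $\mathsf A$ and $\mathsf G$ be the bounded operators on $\cH$ that represent $\cA^*$ and $\cG^*$. For $\theta>0$ the operator $\mathsf A+\theta\mathsf G$ is coercive. Completing the square gives
\begin{equation}\label{eq-resolvent}
\Psi_v(\theta)=\kappa_0+\kappa_1\theta-\big\langle(\mathsf A+\theta\mathsf G)^{-1}(l_0+\theta l_1),\,l_0+\theta l_1\big\rangle
\end{equation}
for some $\kappa_0,\kappa_1\in\R$ and $l_0,l_1\in\cH$. We now complexify $\cH$ and extend the pairing bilinearly.

Let $\Pi$ be multiplication by $\1\{i\ge0\}$. Since $m_b<m_v$, \eqref{eq-equiv} shows that $\mathsf A\Pi$ and $\mathsf G(1-\Pi)$ are compact. Hence $\mathsf A+\theta\mathsf G$ differs by a compact operator from
\[
(1-\Pi)\mathsf A(1-\Pi)+\theta\,\Pi\mathsf G\Pi .
\]
By \eqref{eq-equiv}, this last operator is invertible for every complex $\theta\neq0$.

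The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states the following. If $\mathsf K(\theta)$ is an analytic family of compact operators on a connected open set, and $1+\mathsf K(\theta)$ is invertible at one point, then its inverse is meromorphic. It follows that $(\mathsf A+\theta\mathsf G)^{-1}$ is meromorphic on $\mathbb C\setminus\{0\}$, and so is \eqref{eq-resolvent}.
\end{proof}

The profiles that arise as limits of $h_x$ need not be admissible. The next lemma shows that this does no harm. Its proof uses two standard forms of the discrete Hardy inequality:
\begin{align}
\sum_{j\ge0}t^ju_j^2&\le C\Big(u_0^2+\sum_{j\ge0}t^j(u_{j+1}-u_j)^2\Big)&&\text{if }t<1,\label{eq-H1}\\
t^Ju_J^2&\le C\sum_{j\ge J}t^j(u_{j+1}-u_j)^2&&\text{if }t>1\text{ and }u_j\to0.\label{eq-H2}
\end{align}

\begin{lemma}\label{lem-closure}
Let $(\psi,F)$ be a profile with values in $[0,1]$ such that
\begin{itemize}
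\item[(a)] $\psi_i\to1$ as $i\to-\infty$;
\item[(b)] $\sum_nm_v^n\phi_n^2<\infty$;
\item[(c)] $F(n,je_z)\to0$ as $j\to\infty$, for every $n$ and every $z\in B'$ with $c'_{o'z}>0$ and $m_z>m_v$.
\end{itemize}
Then $\cA(\psi,\phi)+\theta\,\cG(F)\ge\Psi_v(\theta)$ for all $\theta>0$.
\end{lemma}

\begin{proof}
We may assume that both forms are finite. We make the profile admissible in three steps, each of arbitrarily small cost.

First, set $\psi_n$ and $F(n,\cdot)$ equal to $0$ for $n>R$. This increases $\cA$ by at most $Cm_b^R$. Only the edges at $o$ change the coordinate $n$, so $\cG$ increases by at most a constant times
\[
m_v^R\phi_R^2+\sum_{z\in B_2\cap B'}\sum_{j\ge0}m_v^{R-j}m_z^j\,F(R,je_z)^2 .
\]
For each $i\in\Z$, apply \eqref{eq-H1} with $t=m_z<1$ to $u_j=F(i+j,je_z)$, multiply by $m_v^i$, and sum over $i$. With (b), this shows that the last display is summable in $R$. It therefore tends to $0$.

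Second, set $F=0$ where $|\zeta'|>R_1$. The cost comes from the edges $\{o,z\}$ and $\{o',z\}$ with $\xi=R_1e_z$ and $n\le R$. If $m_z<m_v$, their total conductance is at most $Cm_v^R(m_z/m_v)^{R_1}$. If $m_z>m_v$, only $\{o',z\}$ can be an edge. By (c) and \eqref{eq-H2}, the cost is then at most a constant times the energy of $F$ on the edges $\{o',z\}$ with $|\xi|\ge R_1$. Both bounds vanish as $R_1\to\infty$.

Third, for $n<-R_2$ set $\psi_n=1$ and $F(n,\zeta')=\1\{\zeta'=0\}$. This increases $\cG$ by at most $C(R_1)m_v^{-R_2}$. It increases $\cA$ by at most $c_{ob}\,m_b^{-R_2-1}(1-\psi_{-R_2})^2$. The latter vanishes as $R_2\to\infty$, by (a) and \eqref{eq-H2}.
\end{proof}

\section{Lifetime of the condensate on a trap}\label{sec-life}

We keep the notation of Section \ref{sec-network}. For an optimal $v$, write $K=K_N(x,v)$ and
\[
s=d^2(d/\ell)^\alpha,\qquad s_v=d^2m_b^K,\qquad \theta_v=\frac dK\,q^K .
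\]
Then $K\sim\ell/\log q$, $s_v\asymp s$, $\theta_v\asymp1$ and $\theta_vs_v=d^3m_v^K/K$. By the scaling relation, $s_v\Psi_v(\theta_v)=d^2\Psi_v(d/K)$. Since $\Psi_v$ is nondecreasing and concave, it follows that
\begin{equation}\label{eq-target}
\frac1{T_N(x)}=(1+o(1))\sum_{v\text{ optimal}}s_v\Psi_v(\theta_v).
\end{equation}
It suffices to argue along subsequences, so we assume that each $\theta_v$ converges in $(0,\infty)$.

The numbers $\alpha$ and $m_b$ determine $m_v$. Hence distinct optimal sites have distinct bottlenecks, and the ratio of their critical sizes tends to a limit different from one.

\subsection{Lower bound on capacities}

\begin{proposition}\label{prop-lb}
For every trap $x$, $\ \liminf_{N\to\infty}\lambda_N(x)T_N(x)\ge1$.
\end{proposition}

\begin{proof}
Let $h=h_x$, so that $\lambda_N(x)=\cD(h)$. We may assume that $\cD(h)\le Cs$. Then the increment of $h$ along a path of resistance $o(1/s)$ tends to zero. For a configuration $\zeta$ on $S\setminus\{x\}$, let $[\zeta]=\zeta+(N-|\zeta|)e_x$.

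\paragraph*{Two resistance bounds.}
Fix an optimal $v$, and let $k\le2K$. For $z\in B_2$, bring $k$ particles one at a time from $x$ to $z$ through a common neighbor. When $j$ have arrived, the two edges used by the next one have conductance at least $cd^2m_z^j$. So there is a path with
\begin{equation}\label{eq-R1}
\text{resistance from $[0]$ to $[ke_z]$}\ \le\ Cd^{-2}m_z^{-k}.
\end{equation}
Next let $y\sim z$ be sites of $B$ with $m_y<m_z$. The $k$ edges that move a pile from $y$ to $z$ have conductances at least $c_{yz}d^2m_y^{k-1-j}m_z^j$, $0\le j<k$. Summing the geometric series gives
\begin{equation}\label{eq-R2}
\text{resistance from $[ke_y]$ to $[ke_z]$}\ \le\ \big(d^2m_y^k\,[r(y,z)-r(z,y)]\big)^{-1}.
\end{equation}

\paragraph*{The limiting profile.}
By a diagonal argument we may assume that all the limits
\[
\psi_i=\lim h[(K+i)e_b],\qquad F(n,\zeta')=\lim h[(K+n-|\zeta'|)e_v+\zeta']
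\]
exist. By \eqref{eq-R1} and \eqref{eq-R2},
\begin{equation}\label{eq-U01}
h[(K+i)e_y]\to1\quad(y\in U_0),\qquad h[(K+i)e_y]\to\phi_i\quad(y\in U_1).
\end{equation}
We check the hypotheses of Lemma \ref{lem-closure}. The same two bounds give $(1-\psi_i)^2\le Cm_b^{-i}$, and hence (a). For $|n|\le K/2$, the configuration $[(K+n)e_v]$ lies in $\cV_v$ and has weight at least $cd^{-2}s\,m_v^n$ relative to $Ne_x$. So (b) follows from Proposition \ref{prop-Hardy} and Fatou's lemma.

For (c), note that $z$ is at distance two from $v$. Start from $[(K+n-j)e_v+je_z]$, and move the particles from $v$ to $z$ one at a time through a common neighbor. When $z$ holds $j'$ particles, the two edges have conductance at least $c(d^3/K)m_v^{K+n}(m_z/m_v)^{j'}$. The total resistance is thus at most $Cs^{-1}m_v^{-n}(m_v/m_z)^j$. At the endpoint $[(K+n)e_z]$ the potential tends to $0$, by Proposition \ref{prop-Hardy} and because $m_z>m_v$. Hence $F(n,je_z)^2\le Cm_v^{-n}(m_v/m_z)^j$, which gives (c).

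\paragraph*{Crossing edges.}
Fix $i$, and let $y\in U_0\cup U_1$ be a neighbor of $b$. By \eqref{eq-R2}, the energy of $h$ on the path from $[(K+i)e_b]$ to $[(K+i)e_y]$ is at least
\[
s_v\,m_b^i\,[r(b,y)-r(y,b)]\,\big(h[(K+i)e_b]-h[(K+i)e_y]\big)^2 .
\]
With \eqref{eq-U01}, this yields the first two terms of \eqref{eq-A}.

Now fix $y\sim x$ and $j\ge0$. Consider the edge $\{y,b\}$ whose background, off $x$, is $je_y+(K+i)e_b$. Its conductance is at least $s_vc_{yb}m_y^jm_b^i$. From either endpoint, the particles on $y$ can be returned to $x$ along a bounded number of edges of conductance at least $csN/K\gg s$. Here and in the next paragraph, $c$ may depend on the fixed parameters. So the values of $h$ at the two endpoints tend to $\psi_i$ and $\psi_{i+1}$. Summing over $j$ and $y$, as in \eqref{eq-co}, yields the third term of \eqref{eq-A}.

\paragraph*{Growth edges.}
Let $y\sim z$ with $x,v\notin\{y,z\}$, and fix $n,\xi_y,\xi_z$. Take the background $\xi$ that has $K+n$ particles in $B$ and is supported on $\{x,v,y,z\}$. The conductance of the edge is at least
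\[
(1+o(1))\,\theta_vs_v\;c_{yz}\,m_v^n\,\tilde m_y^{\xi_y}\,\tilde m_z^{\xi_z},
\]
where $\tilde m_u=m_u$ for $u\in\partial x$ and $\tilde m_u=m_u/m_v$ for $u\in B$.

From either endpoint, particles on $\partial v$ can be moved to $v$ along edges of conductance at least $cd^3m_v^K\asymp Ks$. Particles on $\partial x$ can be moved to $x$ along edges of conductance at least $cNs$. Both are much larger than $s$. So at an endpoint $\eta$, the potential tends to $F(|\eta|_B|-K,\eta|_{B'})$. Summing over the occupation numbers of $\partial x$ and $\partial v$ produces the conductances $c'$, and hence the terms of \eqref{eq-G}.

\paragraph*{Conclusion.}
Take finitely many terms of $\cA$ and $\cG$ for each optimal $v$, and finitely many terms of the sums over occupation numbers. For large $N$, the edges whose energy we have counted are all distinct. Indeed, crossing edges have no background particle in $B$ outside their endpoints, growth edges do, and different $v$ involve different values of $|\xi|_B|$. Letting the number of terms increase and applying Lemma \ref{lem-closure}, we obtain
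\[
\cD(h)\ge\sum_vs_v\Psi_v(\theta_v)-o(s).
\]
The proposition follows from \eqref{eq-target}.
\end{proof}

\subsection{Upper bound on capacities}\label{sec-ub}

\begin{proposition}\label{prop-ub}
For every trap $x$, $\ \limsup_{N\to\infty}\lambda_N(x)T_N(x)\le1$.
\end{proposition}

The test function will depend only on $\zeta=\eta|_B$. We first sum out the other coordinates, then construct the function, and then estimate its energy on two classes of edges.

\paragraph*{Reduction of the Dirichlet form.}
For $f:\N^B\to\R$, with the conventions $e_o=0$ and $\xi_o=0$, let
\[
\cD^\circ(f)=\sum_{\{y,z\}\subset B\cup\{o\}}\ \sum_{\xi\in\N^B}c_{yz}\,m^\xi w(\xi)(\xi_y+d)(\xi_z+d)\,[f(\xi+e_y)-f(\xi+e_z)]^2 .
\]

\begin{lemma}\label{lem-reduce}
Let $x\neq x_\star$ be a local maximum, and fix $C_0$. Let $f:\N^B\to[0,1]$ vanish at every $\zeta$ with $|\zeta|>C_0\ell$ that occupies a site higher than $x$. Then the function $\eta\mapsto f(\eta|_B)$ satisfies
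\[
\cD(f)\le(1+o(1))\,\cD^\circ(f)+o(d^3).
\]
\end{lemma}

\begin{proof}
Edges at $x$ do not contribute. Let $n$ be the number of background particles off $x$, and choose $n_N$ with $\ell\ll n_N\ll N$. If $n\le n_N$, then $w(\xi_x)/w(N)=1+o(1)$ by \eqref{eq-w2}. We sum over the occupation numbers of $\partial x$, using
\[
\sum_jw(j)t^j=(1-t)^{-d},\qquad\sum_j(j+d)w(j)t^j=d(1-t)^{-1-d}.
\]
This bounds the contribution of these backgrounds by $(1+o(1))\cD^\circ(f)$.

Any background that contributes has at most $C_0\ell$ particles on sites higher than $x$. So $m^\xi\le e^{C\ell-cn}$. Also $w(\xi_x)/w(N)\le(n+2)/d$. The backgrounds with $n>n_N$ thus contribute at most $e^{C\ell}\sum_{n>n_N}n^Ce^{-cn}=o(d^3)$.
\end{proof}

\paragraph*{Construction of the test function.}
For each optimal $v$, fix an admissible profile $(\psi,F)$ with values in $[0,1]$. Choose $R$ such that $F(n,\zeta')=0$ whenever $n>R$ or $|\zeta'|>R$. Fix a small $\delta>0$, depending only on $r$. A site $y\in B$ is called
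\[
k\text{\em-open\/ if } m_y^k>d^{\alpha+\delta},\qquad k\text{\em-large\/ if } m_y^k>d^{\alpha-1+\delta}.
\]
The {\em window} of $v$ is $J_v=\{k:|k-K|\le\sqrt\delta K\}$. Recall that $m_b^K=d^{\alpha+o(1)}$ and $m_v^K=d^{\alpha-1+o(1)}$. For small $\delta$ and large $N$ the following hold.
\begin{itemize}
\item[(W1)] The windows are disjoint, and $b$ is not $k$-open for $k\ge\max J_v$.
\item[(W2)] For $k\in J_v$, no site lower than $b$ is $k$-open, and no site lower than $v$ is $k$-large.
\item[(W3)] If a path of $k$-open sites joins $B_2$ to a $k$-large site $u$, then $u$ is optimal and $k\in J_u$.
\end{itemize}
The first two are immediate. For (W3), the assumptions give
\[
k\log(1/m_{b(x,u)})<(\alpha+\delta)\ell,\qquad k\log m_u>(1-\alpha-\delta)\ell .
\]
Hence $\alpha(x,u)<\alpha+\delta$, so $u$ is optimal. The same two inequalities then give $k/K=1+O(\delta)$.

We first define the value $g(y,k)$ of a single pile of size $k\ge1$ at $y\in B$. If $k\in J_v$ and $y\in U$, let
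\[
g(y,k)=\begin{cases}1,&y\in U_0,\\ \phi_{k-K},&y\in U_1,\\ \psi_{k-K},&y\in U\setminus(U_0\cup U_1).\end{cases}
\]
In all other cases, let $g(y,k)=0$ if a path of $k$-open sites, possibly of length zero, joins $y$ to a $k$-large site, and let $g(y,k)=1$ otherwise. By (W1)--(W3), $g$ has three properties.
\begin{itemize}
\item[(G1)] If $y\sim z$ are both $k$-open, then $g(y,k)=g(z,k)$, unless $k\in J_v$ and $b\in\{y,z\}$.
\item[(G2)] If $z\in B_2$ is $k$-open, then $g(z,k)=1$, unless $k\in J_v$ and $z=b$.
\item[(G3)] If $y$ is $k$-large, then $g(y,k)=0$, unless $k\in J_v$ and $y=v$.
\end{itemize}
In each case, the exception refers to some optimal $v$ and its bottleneck $b$.

Now let $f(0)=1$. For $|\zeta|=k\ge1$, define $f(\zeta)$ by the following rules.
\begin{itemize}
\item[(F1)] If $k\in J_v$ and $\zeta_v\ge K/2$, let $f(\zeta)=F(k-K,\zeta|_{B'})$.
\item[(F2)] If $k\in J_v$ and $\zeta=(k-j)e_b+je_z$, with $z\sim b$ higher than $b$ and $1\le j<K/2$, let
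\[
f(\zeta)=g(z,k)+[g(b,k)-g(z,k)]\,(m_b/m_z)^j .
\]
\item[(F3)] Otherwise let $f(\zeta)=g(y,k)$, where $y$ is the top site of $\zeta$.
\end{itemize}
Rules (F1) and (F3) agree when $\zeta$ is supported on $v$ and one of its neighbors. By (G3), $f$ satisfies the hypothesis of Lemma \ref{lem-reduce} for a suitable $C_0$. In particular it vanishes on $\cE^{>x}$.

We call an edge of $\cD^\circ$ {\em simple} if its background is supported on its endpoints $\{y,z\}$, and {\em compound} otherwise.

\paragraph*{Dirichlet form on simple edges.}

\begin{lemma}\label{lem-simple}
The simple edges contribute at most $\sum_vs_v\,\cA(\psi,\phi)+o(s)$ to $\cD^\circ(f)$.
\end{lemma}

\begin{proof}
We use repeatedly that, for every $y\in B$,
\begin{equation}\label{eq-closed}
\sum_{k:\ y\text{ is not $k$-open}}d^2(k+1)m_y^k\le C\ell\,d^{2+\alpha+\delta}=o(s).
\end{equation}
Let $y\sim z$ be sites of $B$ with $m_y<m_z$. Consider the configurations $(k-j)e_y+je_z$, $0\le j\le k$.

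Suppose first that (F2) does not apply to them. Then $f=g(y,k)$ for $j=0$ and $f=g(z,k)$ for $j\ge1$. The energy is at most $Cd^2(k+1)m_y^k$. By (G1) and (W2), it vanishes if $y$ is $k$-open. So these terms are covered by \eqref{eq-closed}.

Suppose next that $y=b$ and $k\in J_v$. Put $\rho=m_b/m_z$ and $\Delta=g(b,k)-g(z,k)$. The edge from $j$ to $j+1$ has conductance $(1+o(1))c_{bz}d^2m_b^{k-1}\rho^{-j}$. The increment of $f$ on it has modulus $|\Delta|\rho^j(1-\rho)$ as long as $j+1<K/2$. It has modulus $|\Delta|\rho^j$ on the next edge, and it vanishes afterwards. The energy is therefore
\[
(1+o(1))\,d^2m_b^k\,[r(b,z)-r(z,b)]\,\Delta^2 .
\]
Summing over $z$ and $k$ gives the first two terms of \eqref{eq-A}.

Finally, the simple edge $\{o,z\}$ from $ke_z$ to $(k+1)e_z$ has conductance $c_{oz}d^2W(k)m_z^k$. If $z$ is not $(k+1)$-open, it is covered by \eqref{eq-closed}. Otherwise $z$ is also $k$-open, since $m_z<1$. By (G2), $f=1$ at both ends, unless $z$ is the bottleneck of an optimal $v$. In that case, by (W1) and (G2), the two values are $\psi_{k-K}$ and $\psi_{k+1-K}$. These edges give the third term of \eqref{eq-A}.
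\end{proof}

\paragraph*{Dirichlet form on compound edges.}

\begin{lemma}\label{lem-compound}
The compound edges contribute at most $\sum_v\theta_vs_v\,\cG(F)+o(s)$ to $\cD^\circ(f)$.
\end{lemma}

\begin{proof}
A compound edge has conductance at most $Cd^3(1+|\xi|)^2m^\xi$. The contributing backgrounds with $|\xi|>C_0\ell$ are supported on sites lower than $x$, so together they give at most $Cd^3=o(s)$. There are at most $\ell^C$ other backgrounds. Among them, those with $m^\xi\le d^{\alpha-1+\delta/2}$ give at most $\ell^Cd^{2+\alpha+\delta/2}=o(s)$.

Consider an edge with $m^\xi>d^{\alpha-1+\delta/2}$, and an endpoint $\zeta$ with $f(\zeta)\neq0$. Since $m^\zeta\ge cm^\xi$, the top site of $\zeta$ is $|\zeta|$-large. By (G3) and (W2), $|\zeta|\in J_v$ for some optimal $v$, and either (F1) applies to $\zeta$ or its top site is $v$. In both cases at most $R$ particles of $\zeta$ are higher than $v$. Hence
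\[
c\,d^{\alpha-1+\delta/2}\le m^\zeta\le C(R)\,m_v^{|\zeta|}\,e^{-c(|\zeta|-\zeta_v)} .
\]
This forces $|\zeta|\ge(1-C\delta)K$ and $\zeta_v\ge(1-C\sqrt\delta)K$. So (F1) applies to $\zeta$, and $f(\zeta)\ne0$ gives $|\zeta|\le K+R$ and $|\zeta|_{B'}|\le R$. It follows that (F1) applies to the other endpoint as well.

An edge inside $\{v\}\cup\partial v$ changes neither $|\zeta|$ nor $\zeta|_{B'}$, so it costs nothing. For any other edge $\{y,z\}$, put $n=|\xi|-K$. Its conductance, divided by $\theta_vs_v=d^3m_v^K/K$, is at most
\[
(1+o(1))\,\frac K{\xi_v}\;c_{yz}\,m_v^n\prod_{u\ne v}(m_u/m_v)^{\xi_u}.
\]
There is an extra factor $d$ if $\xi$ occupies a site outside $\{v,y,z\}$.

We have $K/\xi_v\le2$, $n\le R$ and $|\xi|_{B'}|\le R$, and the neighbors of $v$ are lower than $v$. So these bounds are dominated by a summable family in $n$ and $(\xi_u)_{u\neq v}$. By dominated convergence, the terms with the extra factor $d$ disappear and $K/\xi_v$ may be replaced by $1$. Summing over the occupation number of an endpoint in $\partial v$ turns $c$ into $c'$. What remains is at most $\cG(F)+o(1)$.
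\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ub}]
By the Dirichlet principle and the three lemmas,
\[
\lambda_N(x)\le\sum_vs_v\big[\cA(\psi,\phi)+\theta_v\cG(F)\big]+o(s).
\]
Choose each profile nearly optimal in \eqref{eq-Psi} for the limit of $\theta_v$, and use \eqref{eq-target}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-life}}

\begin{proof}[Proof of Theorem \ref{thm-life}(i)]
Propositions \ref{prop-lb} and \ref{prop-ub} give $\lambda_N(x)T_N(x)\to1$. In particular $\lambda_N(x)=o(d^2)$. A time $t<\tau_x$ precedes $\sigma_x$ when the process visits $Ne_x$ again before $\tau_x$. So \eqref{eq-Green} and the Markov property give the identities of transition path theory \cite{MSV},
\begin{equation}\label{eq-tpt}
\E\sigma_x=\frac{\mu(h_x^2)}{\Capac_x},\qquad\E(\tau_x-\sigma_x)=\frac{\mu(h_x(1-h_x))}{\Capac_x}.
\end{equation}
By \eqref{eq-hnorm} and Lemma \ref{lem-mass}, $\mu(h_x^2)=(1+o(1))\mu(Ne_x)$. Hence $\E\sigma_x=(1+o(1))/\lambda_N(x)$.

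The time spent at $Ne_x$ before $\tau_x$ is at most $\sigma_x$, and it is exponential with mean $1/\lambda_N(x)$. The difference is the time spent elsewhere before $\sigma_x$, and its mean is $o(T_N(x))$. This proves all the claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-life}(ii)]
By Proposition \ref{prop-Psi}, each term of \eqref{eq-Theta} is positive, real-analytic and has period $\log q_v$. Suppose that $\Theta_x$ were constant. Then $\sum_v\Psi_v(\theta\log q_v)$ would be a positive multiple of $\theta^\alpha$ on $(0,\infty)$. So $\theta^\alpha$ would extend to a single-valued meromorphic function on $\mathbb C\setminus\{0\}$. This is impossible, because $0<\alpha<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-life}(iii)]
Consider the paths from $Ne_x$ to $\cE^{>x}$ whose inner points avoid both of these sets. The {\em weight} of such a path is the product of the conductances of its edges, divided by the product of the total conductances at its inner points. The weights add up to $\Capac_x$. The excursion that starts at time $\sigma_x$ follows a given path with probability equal to its weight divided by $\Capac_x$.

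Delete all edges incident to $\cC^R$. This can only increase the weight of a path that avoids $\cC^R$. So the probability in (iii) is at most $\Capac'_x/\Capac_x$, where $\Capac_x'$ is the capacity in the new network.

To bound $\Capac_x'$, use the test function of Section \ref{sec-ub} without rule (F2), and with
\[
\psi_i=\1\{i<-R\},\qquad F(n,\zeta')=\1\{n<-R,\ \zeta'=0\}.
\]
Lemma \ref{lem-reduce} is proved edge by edge, so it holds in the new network. Lemma \ref{lem-compound} is unchanged, and $\cG(F)\le Cm_v^{-R}$. In Lemma \ref{lem-simple}, every edge that contributes and is not covered by \eqref{eq-closed} is now incident to some $ke_b$ with $k\ge K-R$. Those with $k\le K+R$ have been deleted, and the others cost at most $Cs\,m_b^R$. Hence
\[
\frac{\Capac_x'}{\Capac_x}\le C\sum_v(m_b^R+m_v^{-R})+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-many}]
Choose $m_0<m_3<\dots<m_{3n}$, and define $m_{3i-1}<m_{3i-3}$ by
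\[
\log\frac{m_{3i-3}}{m_{3i-1}}=\frac{\alpha_i}{1-\alpha_i}\log\frac{m_{3i}}{m_{3i-3}} .
\]
Choosing the $m_{3i}$ one after the other, we can make all these values distinct. Then take the $m_{3i-2}$ distinct and very small, and put $r(y,z)=1/m_y$ for $|y-z|=1$.

The traps are the sites $3i-3$, $1\le i\le n$, and $\alpha(3i-3,3i)=\alpha_i$. Every other site higher than $3i-3$ lies beyond $3i+1$. Its exponent is therefore as close to $1$ as we wish. Now apply Theorem \ref{thm-life}.
\end{proof}

\section{Small eigenvalues and mixing time}\label{sec-spec}

\subsection{Proof of Theorem \ref{thm-spec}}

\begin{proof}
Norms are taken in $L^2(\mu)$. Put $h_{x_\star}=1$ and $\hat h_x=h_x/\sqrt{\mu(Ne_x)}$. The matrix $(h_x(Ne_y))_{x,y}$ is triangular with unit diagonal. So every function can be written uniquely as $\sum_{x\in S}t_x\hat h_x+f_0$, where $f_0$ vanishes on all condensates $Ne_y$.

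This decomposition is orthogonal for $D_N$. Indeed, $L_Nh_x$ is supported on $\{Ne_x\}\cup\cE^{>x}$. On this set $f_0$ vanishes, and so does $h_y$ for every $y$ lower than $x$. Moreover $D_N(\hat h_x)=\lambda_N(x)$ for $x\ne x_\star$.

Let $\cH'$ be the span of the functions $f_0$ and of the $\hat h_x$ with $x\ne x_\star$ not a trap. Proposition \ref{prop-Hardy} gives $\|f_0\|^2\le Cd^{-2}D_N(f_0)$. The same bound holds for these $\hat h_x$, by \eqref{eq-hnorm} and Lemma \ref{lem-nontrap}. Hence
\begin{equation}\label{eq-Hprime}
\|f\|^2\le Cd^{-2}D_N(f)\qquad\text{for all }f\in\cH'.
\end{equation}
Since $\cH'$ has codimension $n+1$, the min-max principle gives $\Lambda_{n+1}\ge cd^2$.

For a trap, $\lambda_N(x)=(1+o(1))/T_N(x)=o(d^2)$. By \eqref{eq-hnorm} and Lemma \ref{lem-mass}, the Gram matrix of $1,\hat h_{x_1},\dots,\hat h_{x_n}$ therefore tends to the identity. The span of $1,\hat h_{x_1},\dots,\hat h_{x_j}$ gives $\Lambda_j\le(1+o(1))/T_N(x_j)$.

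Conversely, let $f=g+f'$, with $g$ in the span of $\hat h_{x_j},\dots,\hat h_{x_n}$ and $f'\in\cH'$. Such functions form a space of codimension $j$. By \eqref{eq-Hprime} and the Cauchy--Schwarz inequality,
\[
\|f\|^2\le\Big(\sqrt{(1+o(1))T_N(x_j)D_N(g)}+\sqrt{Cd^{-2}D_N(f')}\Big)^2\le(1+o(1))\,T_N(x_j)\,D_N(f).
\]
This gives the matching lower bound on $\Lambda_j$.

It remains to consider the case where there is no trap but there is a local maximum $x\neq x_\star$. Lemma \ref{lem-reduce}, applied to $f=\1\{\zeta=0\}$, gives $\lambda_N(x)\le Cd^2$. The variance of $h_x$ is at least $\mu(Ne_x)\mu(Ne_{x_\star})$. Hence $\Lambda_1\le Cd^2$.
\end{proof}

\subsection{Upper bound on the transport time}

The next proof uses the dyadic truncation familiar from capacitary inequalities; see for instance \cite{SS}.

\begin{lemma}\label{lem-transport-ub}
For every $x\neq x_\star$, $\ \E_{Ne_x}(\tau_x-\sigma_x)\le CN/d^2$. Moreover, the mean time needed to reach $\{Ne_y:y\in S\}$ is at most $CN/d^2$ from every configuration.
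\end{lemma}

\begin{proof}
We bound the second expression in \eqref{eq-tpt} valley by valley. By Lemma \ref{lem-nontrap} and Proposition \ref{prop-lb}, $\lambda_N(x)\ge d^3$. So the valleys lower than $x$ contribute at most $e^{-cN}d^{-3}\le1$.

On any other valley $\cV_y$, put $g=1-h_x$ if $y=x$ and $g=h_x$ otherwise. Then $g(Ne_y)=0$ and $h_x(1-h_x)\le g$. For $0<t\le1/2$ let $g_t=\min\{(g-t)_+,t\}$. Since $g$ is harmonic off $\{Ne_x\}\cup\cE^{>x}$,
\[
D_N(g_t)\le D_N(g_t,g)=t\,\Capac_x .
\]
Proposition \ref{prop-Hardy}, applied to $g_t$, gives
\[
t\,\mu(\cV_y\cap\{g\ge2t\})\le Cd^{-2}\Capac_x .
\]
Summing over $t=2^{-2},\dots,2^{-j-1}$, we get $\mu(g\1_{\cV_y})\le2^{-j}+Cjd^{-2}\Capac_x$. Since $\Capac_x\ge e^{-CN}$, we may take $j$ of order $N$. This proves the first claim.

By Proposition \ref{prop-Hardy}, the process killed on the condensates has principal eigenvalue at least $cd^2$. Started from $\eta$, it survives until time $t$ with probability at most $\mu(\eta)^{-1/2}e^{-cd^2t}$. The second claim follows from $\mu(\eta)\ge e^{-CN}$.
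\end{proof}

\subsection{Lower bound on the transport time}

\begin{lemma}\label{lem-transport-lb}
Let $x$ be a trap. There is $\delta\in(0,1)$ such that, for every fixed $t>0$,
\[
\PP_{Ne_x}\big(\eta_x\text{ drops below }(1-\delta)N\text{ before time }tN/d^2\big)\le Ct+o(1).
\]
\end{lemma}

\begin{proof}
Let $m_x=1$. Below, $y$ runs over $\partial x$ and $z$ over $B_2$. Put $Y=\sum_y\eta_y$, $Z=\sum_z\eta_z$ and $\beta_y=r(y,x)-r(x,y)>0$. Let $\Phi_0=|\eta|_B|$ be the number of particles in $B$. For constants $\kappa,M>0$ define
\[
\Phi=\Phi_0+\frac1N\sum_y\eta_y\,p_y,\qquad
p_y=Md+\sum_z\frac{r(y,z)-r(z,y)+\kappa}{\beta_y}\,\eta_z .
\]
We claim that, for suitable $\kappa,M,\delta$, we have $L_N\Phi\le Cd^2$ on $\{\eta_x\ge(1-\delta)N\}$.

First,
\[
L_N\Phi_0=\sum_{y,z}\big\{\eta_y\eta_z[r(y,z)-r(z,y)]+d\,\eta_yr(y,z)-d\,\eta_zr(z,y)\big\}.
\]
For the second term of $\Phi$, the jumps between $x$ and $\partial x$ contribute
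\[
\sum_yp_y\,[d\,r(x,y)-\beta_y\eta_y]+O(\delta)(Y+d)(Z+d).
\]
All other jumps contribute $O(\delta)(Y+d)(Z+d)$ to it, for the following reasons.
\begin{itemize}
\item Jumps inside $\partial x$ have rate $O(\delta N)(Y+d)$ and change it by $O(Z+d)/N$.
\item Jumps between $\partial x$ and $B_2$ have rate $O(1)(Y+d)(Z+d)$ and change it by $O(\delta)$.
\item Jumps inside $B$ that involve $B_2$ have rate $O(\delta N)(Z+d)$ and change it by $O(Y)/N$.
\end{itemize}
Using $r(x,y)/\beta_y=m_y/(1-m_y)$ and \eqref{eq-co}, we obtain
\begin{align*}
L_N\Phi={}&-\kappa YZ+d\sum_y\eta_y\Big[\sum_zr(y,z)-M\beta_y\Big]+d\sum_z\eta_z\Big[c_{oz}\Big(1-\frac1{m_z}\Big)+O(\kappa)\Big]\\
&+O(d^2)+O(\delta)(Y+d)(Z+d).
\end{align*}
Since $x$ is a trap, $m_z<1$ on $B_2$. Choosing $\kappa$ small, then $M$ large, and then $\delta$ small proves the claim.

For small $\delta$ we also have $\Phi\ge\Phi_0/2$ up to and including the time at which the process leaves $\{\eta_x\ge(1-\delta)N\}$, and $\Phi(Ne_x)=0$. By Dynkin's formula, the probability of leaving before time $tN/d^2$ with $\Phi_0\ge\delta N/2$ is at most $Ct$.

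The only other way to leave is with $Y\ge\delta N/2$. Since $\beta_y>0$, for small $\kappa'$ and $\delta$ we have, on the same set,
\[
L_Ne^{\kappa'Y}\le e^{\kappa'Y}N(Cd-cY)\le C'Nd .
\]
So this happens before time $tN/d^2$ with probability at most $(1+C'tN^2/d)\,e^{-\kappa'\delta N/2}$. This tends to zero, because $\ell=o(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-mix}}

\begin{proof}
The bound on $\E(\tau_x-\sigma_x)$ is Lemma \ref{lem-transport-ub}. With Theorem \ref{thm-life}(i), it gives $\E\tau_x\le C(T_N(x)+N/d^2)$. Conversely, $\E\tau_x\ge\E\sigma_x$, and $\E\tau_x\ge cN/d^2$ by Lemma \ref{lem-transport-lb} with $t$ small.

For the mixing time, recall that $t_{\rm mix}\ge t_{\rm rel}\log2$ for every reversible chain in continuous time \cite[Chapter 20]{LPW}. Since $\mu(Ne_{x_\star})\to1$, Lemma \ref{lem-transport-lb} gives $t_{\rm mix}\ge cN/d^2$. With Theorem \ref{thm-spec}, this is the lower bound.

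For the upper bound, let $y\ne x_\star$ be any site. By \eqref{eq-tpt}, \eqref{eq-hnorm} and Lemma \ref{lem-transport-ub},
\[
\E_{Ne_y}\tau_y\le C\big(1/\lambda_N(y)+N/d^2\big)\le C'\big(t_{\rm rel}+N/d^2\big).
\]
From any configuration, the process reaches a condensate in mean time at most $CN/d^2$. It then reaches $Ne_{x_\star}$ after fewer than $|S|$ transitions to higher condensates. So the mean hitting time of $Ne_{x_\star}$ is at most $C(t_{\rm rel}+N/d^2)$, uniformly in the initial configuration.

By stationarity, the process started at $Ne_{x_\star}$ is elsewhere at any given time with probability at most $1/\mu(Ne_{x_\star})-1=o(1)$. Markov's inequality and the strong Markov property now give $t_{\rm mix}\le C(t_{\rm rel}+N/d^2)$.
\end{proof}

\end{document}
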